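# A short proof of Reading's theorem on coarsening polyhedral complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that the coarsenings of a pure, full-dimensional, locally strongly connected polyhedral complex are characterized by a condition at the faces of codimension two. We give a short, self-contained proof of the full theorem. A single lemma about facets yields both the convexity of the merged cells and the fact that they meet face to face. The proof uses no hyperplane arrangement, no braid moves and no local-to-global convexity theorem.

## 1. The theorem

A *polyhedron* is an intersection of finitely many closed halfspaces of $\mathbb R^n$. A *complex* $\mathcal C$ is a finite nonempty set of polyhedra, called its *faces*, that is closed under taking faces and in which any two members intersect in a face of both. Its *support* $|\mathcal C|$ is the union of its faces. A *fan* is the set of nonempty faces of a complex in which every nonempty face contains the origin. A complex $\mathcal C'$ *coarsens* $\mathcal C$ if $|\mathcal C'|=|\mathcal C|$ and every face of $\mathcal C'$ is a union of faces of $\mathcal C$.

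Throughout, $\mathcal C$ is *pure and full-dimensional*: all its maximal faces have dimension $n$. Its nonempty faces of dimensions $n$, $n-1$ and $n-2$ are called *cells*, *panels* and *ridges*. The *adjacency graph* has the cells as vertices, with an edge $MN$ whenever $M\cap N$ is a panel. The complex is *locally strongly connected* if the cells containing any given nonempty face induce a connected subgraph. The *edge set* of a coarsening $\mathcal C'$ consists of the edges $MN$ such that $M$ and $N$ lie in a common face of $\mathcal C'$.

Let $R$ be a ridge, let $z\in\operatorname{relint}R$, and let $R^\perp$ be the two-dimensional linear subspace orthogonal to $R$. For a polyhedron $P\ni z$, put
$$T(P)=\{v\in R^\perp : z+\varepsilon v\in P\text{ for some }\varepsilon>0\}.$$
The cones $T(A)$ with $R\subseteq A\in\mathcal C$ form a planar fan $\mathcal C|_R$. Its sectors correspond to the cells containing $R$, and its rays to the panels containing $R$. A set $\mathcal E$ of edges has the *ridge property* if, for every ridge $R$, its restriction to the cells containing $R$ is the edge set of a fan coarsening $\mathcal C|_R$.

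**Theorem** (Reading [8, Theorem 1.1]). *Let $\mathcal C$ be a pure, full-dimensional, locally strongly connected complex. A set $\mathcal E$ of edges of its adjacency graph is the edge set of a complex coarsening $\mathcal C$ if and only if $\mathcal E$ has the ridge property.*

The faces may be unbounded or contain lines, and the support need not be convex.

### Previous work

Morton, Pachter, Shiu, Sturmfels and Wienand [6, Theorem 9] proved the case of the braid arrangement, where the theorem identifies convex rank tests with semigraphoids. The only proof of the general theorem that I know is Reading's. Its hard direction has four stages.

1. Refine $\mathcal C$ to a subcomplex of a hyperplane arrangement, and transfer the ridge property to the refinement.
2. Show that braid moves and cancellations turn any path of regions into any shortest path with the same ends [8, §3]. This rests on a theorem of Deligne [4], Salvetti [10] and Cordovil–Moreira [3], proved in [8] by a double induction. Deduce that the merged cells are convex [8, Lemma 4.1].
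3. Show that the merged cells meet facet to facet [8, Lemma 4.2].
4. Apply a separate criterion for a family of polyhedra to form a complex [8, Theorem 1.2 and Lemma 2.1].

Two of these stages have classical relatives. For stage 2 there is the Tietze–Nakajima theorem, that closed, connected, locally convex sets are convex (see [1]). There are also codimension-two convexity criteria, such as Vinberg's argument (see [2, §5]) and [9]. For stage 4 there is the theorem of Gruber and Ryshkov [5] that facet-to-facet tilings of space are face-to-face.

### What is new

The contribution is the proof. Its main point is that **the argument of stage 3 already gives convexity**, so no separate convexity principle is needed.

Lemma 2 below uses Reading's idea of propagating along a facet across ridges. We state it for any polyhedron in the support whose interior avoids the retained panels. It can therefore be used before the merged cells are known to be convex. To prove convexity, we cut a merged cell along the hyperplane of one of its boundary panels. The piece next to that panel is convex by induction, and Lemma 2 shows that the cut removed nothing.

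This replaces stages 1 and 2 by one short induction, Lemma 3. For stage 4 we keep Reading's idea of walking around a point. By following only the smallest face through that point, we reduce this stage to a few lines. The separate oriented matroid results of [8, §5] are not considered here.

## 2. Two elementary facts

Apart from the basic description of faces of polyhedra by inequalities, we use two facts.

**(A)** *Let $D$ be a relatively open convex set of dimension $d$, and let $S$ be a finite union of polyhedra $A_i$ of dimension at most $d-2$. Then $D\setminus S$ is connected and dense in $D$.*

Density is clear. Given $x,y\in D\setminus S$, choose $w\in D$ outside the affine hulls of all the sets $A_i\cup\{x\}$ and $A_i\cup\{y\}$. This is possible because these hulls have dimension less than $d$. The path $[x,w]\cup[w,y]$ then misses $S$.

**(B)** *Each point $z$ of a polyhedron $P$ lies in the relative interior of a unique face $P_z$. A convex subset of $P$ with $z$ in its relative interior lies in every face of $P$ containing $z$.*

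This is standard [7, §18]. The second sentence holds because an affine function that is nonnegative on a convex set, and zero at a relative interior point, is zero on the whole set. In particular, $P_z$ is the smallest face of $P$ containing $z$.

## 3. The ridge property is sufficient

Assume that $\mathcal E$ has the ridge property. Each panel lies either in one cell, or in two cells on opposite sides of it. Call a panel a *wall* unless it is $M\cap N$ for an edge $MN\in\mathcal E$. Define the open set
$$\Omega=(\operatorname{int}|\mathcal C|)\setminus(\text{union of the walls}).$$
A *room* is the closure of a connected component of $\Omega$. The rooms will be the maximal faces of the coarsening.

Let $S_k$ be the union of the faces of $\mathcal C$ of dimension at most $k$. A *small ball* at $z$ means an open ball $B$ centred at $z$ of sufficiently small radius. In particular, it meets only those faces of $\mathcal C$ that contain $z$. Away from $S_{n-2}$, the local picture follows directly from the definitions:

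**(C)** *Let $B$ be a small ball at $z\in|\mathcal C|\setminus S_{n-2}$. If $z$ lies on no wall, then $B\subseteq\Omega$. If $z$ lies on a wall $F$, then $B\cap\Omega$ consists of one or both halves of $B\setminus\operatorname{aff}F$.*

The ridge property is used only in the following lemma.

**Lemma 1.** *Let $B$ be a small ball at $z\notin S_{n-3}$, let $H$ be a hyperplane through $z$, and let $B^+,B^-$ be the halves of $B\setminus H$. If $B^+\subseteq\Omega$, then $B\cap\Omega$ is $B^+$, $B^+\cup B^-$, or $B$.*

*Proof.* Since $|\mathcal C|$ is closed, it contains $z$. If $z\notin S_{n-2}$, apply (C), noting that $H$ is the only hyperplane through $z$ that misses $B^+$.

Otherwise $z$ lies in the relative interior of a ridge $R$. Let $\pi(x)$ be the orthogonal projection of $x-z$ to $R^\perp$. Inside $B$, each face $A\supseteq R$ coincides with $\pi^{-1}(T(A))$.

Let $\Sigma$ be the coarsening of $\mathcal C|_R$ given by the ridge property. By the definition of its edge set, the boundaries of its two-dimensional cones consist of exactly the rays that come from walls. So, inside $B$, the set $\Omega$ is the disjoint union of the sets $\pi^{-1}(\operatorname{int}\sigma)$ over the two-dimensional cones $\sigma\in\Sigma$.

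One of these sets contains the connected set $B^+$. Being an open convex cone with apex $z$, it is either $\mathbb R^n$ or the open halfspace bounded by $H$ that contains $B^+$. In the first case $B\cap\Omega=B$. In the second case the corresponding $\sigma$ is a halfplane. Any other two-dimensional cone of $\Sigma$ meets $\sigma$ in a nonempty proper face of $\sigma$, which must be its whole boundary line. Such a cone can only be the opposite halfplane. Hence $B\cap\Omega$ is $B^+$ or $B^+\cup B^-$. ∎

**Lemma 2.** *Let $P$ be an $n$-dimensional polyhedron with $\operatorname{int}P\subseteq\Omega$, and let $G$ be a facet of $P$. Let $X$ be either $\mathbb R^n\setminus\Omega$ or a room. If $X$ contains a nonempty relatively open subset of $G$, then $X$ contains $G$.*

*Proof.* By (A), the set $G'=(\operatorname{relint}G)\setminus S_{n-3}$ is connected and dense in $G$. In particular it meets $X$.

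Let $H=\operatorname{aff}G$, and let $B$ be a small ball at a point of $G'$. One half of $B\setminus H$ lies in $\operatorname{int}P$, so Lemma 1 applies. In each of its three cases, $\Omega$ contains all or none of $B\cap H$, and every component of $B\cap\Omega$ has all of $B\cap H$ in its closure. So for either kind of $X$, the set $X$ contains all or none of $B\cap H$.

Thus $X\cap G'$ is open and closed in $G'$, and so $G'\subseteq X$. Since $X$ is closed, $G\subseteq X$. ∎

An *open polyhedron* is an intersection of finitely many open halfspaces, with $\mathbb R^n$ allowed.

**Lemma 3.** *If $O$ is an open polyhedron, then every component $U$ of $O\cap\Omega$ is an open polyhedron.*

*Proof.* We induct on the number of walls meeting $O$. By (A), the set $O\setminus S_{n-2}$ is connected and dense in $O$, so it meets the open set $U$.

Suppose first that $O\setminus S_{n-2}\subseteq U$. Then $O\subseteq|\mathcal C|$ by density. Also no wall meets $O$, since it would do so at some point outside $S_{n-2}$. Hence $O\subseteq\Omega$ and $U=O$.

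Otherwise, connectedness gives a point $z\in O\setminus S_{n-2}$ in $\overline U\setminus U$. As $U$ is closed in $O\cap\Omega$, we have $z\notin\Omega$. By (C), $z$ lies on a wall $F$. (So this case does not arise at the base of the induction.) Let $H=\operatorname{aff}F$, and let $B\subseteq O$ be a small ball at $z$. By (C), the disc $B\cap H$ misses $\Omega$, and some half $B^+$ of $B\setminus H$ lies in $U$.

Let $H^+$ be the open side of $H$ containing $B^+$, and let $V\subseteq U$ be the component of $O\cap H^+\cap\Omega$ containing $B^+$. The wall $F$ meets $O$ but not $O\cap H^+$, so $V$ is an open polyhedron by induction.

The facet $\overline V\cap H$ of $\overline V$ contains the disc $B\cap H$. By Lemma 2 with $X=\mathbb R^n\setminus\Omega$, this entire facet misses $\Omega$. Therefore
$$\overline V\cap U\subseteq O\cap H^+\cap\Omega .$$
The component $V$ is closed in the right-hand side, so $\overline V\cap U=V$. Thus $V$ is nonempty, open and closed in $U$, and $U=V$. ∎

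We now construct the coarsening. By Lemma 3 with $O=\mathbb R^n$, the rooms are $n$-dimensional polyhedra whose interiors are the components of $\Omega$. Let $\mathcal C'$ be the set of all faces of rooms.

**Support and faces.** The interiors of the cells are connected subsets of $\Omega$, and their union is dense in $|\mathcal C|$. So each cell lies in exactly one room, and each room is a union of cells. Hence $\mathcal C'$ is finite and has support $|\mathcal C|$. A supporting hyperplane of a room meets each of its cells in a face, so every member of $\mathcal C'$ is a union of faces of $\mathcal C$.

**The edge set is $\mathcal E$.** Let $M,N$ be adjacent cells. If $MN\in\mathcal E$, then $\operatorname{relint}(M\cap N)\subseteq\Omega$ by (C), so $M$ and $N$ lie in the same room. Conversely, if they lie in the same room, then $\operatorname{relint}(M\cap N)$ lies in its interior, and hence in $\Omega$. So $M\cap N$ is not a wall, and $MN\in\mathcal E$.

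**$\mathcal C'$ is a complex.** We claim that
$$P_z=Q_z\quad\text{for all rooms }P,Q\text{ and all }z\in P\cap Q.$$
The cells containing $z$ are those containing the smallest face of $\mathcal C$ through $z$. By local strong connectivity they induce a connected graph. It therefore suffices to treat distinct rooms $P\supseteq M$ and $Q\supseteq N$, where $M,N$ are adjacent cells containing $z$.

The wall $M\cap N$ misses $\operatorname{int}P$, so it lies in a facet $G$ of $P$. It has dimension $n-1$ and also lies in $Q$, so Lemma 2 with $X=Q$ gives $G\subseteq Q$. Hence $P_z\subseteq G\subseteq Q$, and (B) gives $P_z\subseteq Q_z$. The claim follows by symmetry.

Now let $A$ and $A'$ be faces of rooms $P$ and $Q$. If they are disjoint there is nothing to prove. Otherwise choose $z\in\operatorname{relint}(A\cap A')$. By (B) and the claim,
$$A\cap A'\subseteq P_z=Q_z\subseteq A\cap A'.$$
So $A\cap A'$ is a face of both $P$ and $Q$, and therefore of both $A$ and $A'$.

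Thus $\mathcal C'$ is a complex coarsening $\mathcal C$ with edge set $\mathcal E$. ∎

## 4. The ridge property is necessary

Let $\mathcal C'$ coarsen $\mathcal C$ and have edge set $\mathcal E$. Fix a ridge $R$ and a point $z\in\operatorname{relint}R$.

For a polyhedron $P\ni z$, the cone $T(P)$ is cut out of $R^\perp$ by the linear parts of those inequalities of $P$ that are tight at $z$. Hence $T(P\cap Q)=T(P)\cap T(Q)$, and the nonempty faces of $T(P)$ are the cones $T(A)$ for the faces $A\ni z$ of $P$. It follows that
$$\Sigma=\{T(P):z\in P\in\mathcal C'\}$$
is a fan. Near the origin, $T(P)$ coincides with $(P-z)\cap R^\perp$. So $\Sigma$ coarsens $\mathcal C|_R$, because $\mathcal C'$ coarsens $\mathcal C$.

Let $M\supseteq R$ be a cell, and let $z\in P\in\mathcal C'$. If $M\subseteq P$, then $T(M)\subseteq T(P)$. Conversely, suppose $T(M)\subseteq T(P)$. Then $P$ contains an interior point of $M$, namely $z+\varepsilon v$ for $v\in\operatorname{int}T(M)$ and small $\varepsilon>0$. Since $P$ is a union of faces of $\mathcal C$, it contains $M$.

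Thus the edge set of $\Sigma$ is the restriction of $\mathcal E$ to the cells containing $R$. This completes the proof of the theorem. ∎
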